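# Expansive maps and the correlation length of invertible crystalline phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Induction from the images of expansive maps is applied to quantum lattice systems. Every invertible phase with crystallographic symmetry, in any dimension and with any internal symmetry, is shown to contain states whose correlation length is an arbitrarily small fraction of the unit cell. This was conjectured by Song, Huang, Qi, Fang and Hermele, and is assumed in the standard classifications of crystalline phases. A phase that becomes trivial when the spatial symmetry is dropped is shown to contain such states on the codimension-one skeleton.

## 1. Introduction

A state $\omega$ of a quantum lattice system is *invertible* if there is a second state $\bar\omega$ such that a local Hamiltonian, acting for a finite time, takes $\omega\otimes\bar\omega$ to the vacuum. When a crystallographic group acts, all of this is required to be symmetric, and the deformation classes are the *invertible crystalline phases*. A state in such a phase has two length scales: the size of the unit cell, and the distance over which it is entangled. The second may be much larger than the first.

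The classifications of crystalline phases by block states [HSHH] and by smooth states [TE] both assume that this inequality can be reversed, see [ET]. The assertion is that, after trivial degrees of freedom are added, the correlation length can be made as small as one likes without leaving the phase. It is formulated as a conjecture in [SHQFH] and again in [SXH]. Rescaling does not prove it, since rescaling changes the phase: it multiplies the charge per unit cell, for instance. Theorem 1.2.2 proves the conjecture for all invertible phases, bosonic or fermionic. Corollary 1.2.3 is the reduction to "topological crystals" for which [SHQFH] needed it.

The method comes from algebraic $K$-theory. Quinn [Q], following Farrell and Hsiang [FH], uses Dress induction [D] to write the identity map as a combination of inductions of transfers. Transfers along expansive maps are small, and a stability theorem makes small objects arbitrarily small. We keep this plan, but both tools have to be replaced. States have tensor products and no exact sequences, so Dress' theorem does not apply. Even in $K$-theory it leaves behind the Farrell–Jones component, which consists of classes that cannot be made small. Our substitute, Theorem 1.3.1, uses quantum superposition and leaves nothing behind.

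The closest earlier result is due to Kubota [Ku]. He builds a homology theory from invertible systems with shrinking interaction range, and shows that for a crystallographic group its assembly map is split injective. The present theorem goes in the other direction: every phase comes from small scales. Kubota uses a different model, with continuous paths of Hamiltonians, and we do not claim a formal statement about his map. Gioia and Wang [GW] ruled out one possible obstruction to the conjecture, a short-range entangled state with nonzero lattice momentum.

We do not treat non-invertible phases. Nor do we address the companion conjecture in [SXH] that equivalent states of small correlation length can be connected through such states.

Precise statements are in §§1.1–1.3 and the proof is outlined in §1.4. The main argument is in §2 and the induction theorem is proved in §3. Two analytic lemmas are deferred to §4.

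### 1.1 Lattice systems

The framework is that of [KSY]. Fix a crystallographic group $\Gamma$ acting on $\mathbf R^d$ and a group $G$ with a homomorphism $G\to\Gamma$. The kernel $K$ is the group of internal symmetries. Fix also a homomorphism $G\to\{\pm1\}$ specifying which elements are antiunitary.

A *system* has a $G$-set of *sites*, mapped equivariantly to $\mathbf R^d$ with boundedly many in each unit ball. Each site has a finite-dimensional Hilbert space $H_x$ with a unit vector $\Omega_x$, and $G$ acts by unitary or antiunitary maps $H_x\to H_{gx}$ preserving these vectors. Operators are elements of the $C^*$-algebra $\bigotimes_x\operatorname{End}(H_x)$. For fermions the $H_x$ and all tensor products are $\mathbf Z/2$-graded, and the $\Omega_x$, the symmetries, the states and the terms of generators are even.

The *vacuum* $\mathbf 0$ is the product of the states $\Omega_x$, and $q_x=1-|\Omega_x\rangle\langle\Omega_x|$. The *cut-off* $E_Y(a)$ of an operator to a set $Y$ is obtained by taking the vacuum expectation at all sites outside $Y$. Balls $B(y,\rho)$ are open.

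A *generator* is a family of skew-adjoint *terms* $h_j(t)$, $0\le t\le1$, each with a location in $\mathbf R^d$. The terms are uniformly bounded and piecewise continuous, and boundedly many are located in each unit ball. We require
$$\|h_j-E_{B(j,\rho)}h_j\|\le f(\rho),$$
where $f$ is *rapidly decreasing*, meaning nonincreasing and $O(\rho^{-k})$ for all $k$. The *evolution* it generates is the path of automorphisms with $\alpha_0=\mathrm{id}$ and $\frac d{dt}\alpha_t(a)=\sum_j[h_j(t),\alpha_t(a)]$. We write $\alpha$ for $\alpha_1$, and $\alpha\psi$ for the state $\psi\circ\alpha^{-1}$. The evolution is *equivariant* if $G$ acts on the indices, compatibly with locations, and $g(h_j)=h_{gj}$.

*Equivalence* of $G$-invariant states is generated by isomorphisms of systems, addition of sites in the vacuum state, and equivariant evolutions.

Moving the sites equivariantly by a bounded distance is an equivalence. To see this, put a vacuum copy of each site at its new position and rotate $\xi\otimes\Omega$ to $\Omega\otimes\xi$ through a right angle, for all $\xi\perp\Omega$.

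An invariant state $\omega$ is *invertible* if $\alpha(\omega\otimes\bar\omega)=\mathbf 0$ for some invariant $\bar\omega$ and equivariant evolution $\alpha$. The equivalence classes of invertible states form an abelian group $\mathcal I(G)$ under $\otimes$.

### 1.2 The correlation length conjecture

We consider data depending on a large integer $n$. A quantity is *polynomial* if it is $O(n^k)$ for some $k$, and *negligible* if it is $O(n^{-k})$ for every $k$. Such bounds are always uniform in sites, times and any other parameters present.

A family of operators $a_j$ with locations has *size* $(R,f)$ if each unit ball contains at most $R$ sites and $R$ locations, $\|a_j\|\le R$, and $\|a_j-E_{B(j,\rho)}a_j\|\le f(\rho)$ for $\rho\ge R$. A sequence of families is *tame* if it has size $(R,f)$ with $R$ polynomial and $f$ a fixed rapidly decreasing function. It is *bounded* if $R$ is also fixed. These words are applied to evolutions through their generators.

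**1.2.1 Definition.** A tame sequence of evolutions has *range* $r=r_n$ if

1. each term differs negligibly from its cut-off to the ball of radius $r$ about its location; and
2. when $\|a\|\le1$ and $a$ is supported on a set $Z$ of polynomially many sites, $\alpha_t^{\pm1}(a)$ differs negligibly from its cut-off to the $r$-neighborhood of $Z$.

The unit cell is held fixed in the following statement.

**1.2.2 Theorem.** *Suppose $\omega$ is invertible. For all large $n$ there are a state $\omega_n$ equivalent to $\omega$, an invariant state $\bar\omega_n$, and an equivariant evolution taking $\omega_n\otimes\bar\omega_n$ to the vacuum, such that the sequence of evolutions is tame and has range $1/n$. In particular there are constants $C_k$ with*
$$|\omega_n(ab)-\omega_n(a)\omega_n(b)|\le C_k(n+\rho)^{-k}\|a\|\,\|b\|$$
*for all $k$, whenever the supports of $a$ and $b$ have diameter at most $1$ and are at distance $\rho>2/n$.*

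Let $O$ be the interior of a convex fundamental polyhedron for $\Gamma$, and let $\Sigma=\mathbf R^d-\Gamma O$ be the codimension-one skeleton. The proof of the theorem also gives:

**1.2.3 Corollary.** *Suppose in addition that $G\to\Gamma$ is onto, and that $\omega$ is equivalent to the vacuum as a $K$-invariant state. Then all sites of $\omega_n$ and $\bar\omega_n$ can be taken to lie on $\Sigma$.*

### 1.3 Induction

For a finite $G$-set $S$ let $S\cdot\omega$ be the tensor product of copies of $\omega$ indexed by $S$, with $G$ acting on the system and also permuting the copies. When $S=G/H$ this is transfer to $H$ followed by induction back to $G$.

The construction respects equivalence, takes disjoint unions to tensor products, and satisfies $(S\times S')\cdot\omega=S\cdot(S'\cdot\omega)$. So $\mathcal I(G)$ is a module over the Burnside ring of finite $G$-sets. Let $I$ be the augmentation ideal, consisting of the differences $S-S'$ with $|S|=|S'|$.

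**1.3.1 Theorem.** *Let $M=15^d$. Then $I^{M+1}\cdot\mathcal I(G)=0$.*

### 1.4 Outline of the proof

Theorem 1.3.1, applied to the images of two expansive maps with coprime expansions, writes $\omega$ as a stack of copies of $\omega$ and $\bar\omega$. Each copy is constrained only by a subgroup with a very large unit cell. Such a subgroup preserves a cover of $\mathbf R^d$ by balls much larger than the correlation length. We use invertibility to stretch the copy over the nerve of this cover, making the simplices as long as we please without increasing the correlation length. Mapping the nerve back to $\mathbf R^d$ then makes the correlation length small.

For the induction theorem, note that a bijection $S\to S'$ cancels $S\cdot\omega$ against $S'\cdot\bar\omega$. There is usually no equivariant bijection. We therefore add qubits in a symmetric product state and read them as random bits. The bits choose a cover by balls of $M$ colors, together with a bijection on each ball. Each factor from $I$ is used to cancel the state on the balls of one color. The last factor returns the qubits to their original state.

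Both arguments leave negligible errors. These are removed by showing that an invertible state close enough to the vacuum is equivalent to it.

## 2. The main argument

This section proves 1.2.2 and 1.2.3, using Theorem 1.3.1 and the lemmas of §4.

### 2.1 Structure of the proof

Let $P$ be the point group of $\Gamma$. Put $m=1+n^2|P|$ and $m'=m+|P|$, and let $\Gamma_m$, $\Gamma_{m'}$ be the images of the expansive maps described in 2.3.1. Fix an inverse $\bar\omega$ for $\omega$. An *expanded stack* is a state $S\cdot\omega\otimes S'\cdot\bar\omega$, where $S$ and $S'$ are $G$-sets of polynomial cardinality with equivariant maps to $\Gamma/\Gamma_m\sqcup\Gamma/\Gamma_{m'}$. In 2.3.2 we show that $\omega$ is equivalent to an expanded stack. The stability result is:

**2.1.1 Proposition.** *An expanded stack is equivalent to a state $\psi$ for which there are an invariant state $\bar\psi$ and a tame equivariant evolution $\alpha$ of range $1/n$ such that*

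1. *the expectation of $q_x$ in $\alpha(\psi\otimes\bar\psi)$ is negligible for all $x$; and*
2. *$\psi\otimes\bar\psi$ is obtained from the vacuum by a tame equivariant evolution.*

*Proof of 1.2.2.* Lemma 4.2.1 applies to $\alpha(\psi\otimes\bar\psi)$. It gives a tame equivariant evolution with negligible terms that takes this state exactly to the vacuum. Following $\alpha$ by this evolution does not change the range, by 2.2(2). So we can take $\omega_n=\psi$ and $\bar\omega_n=\bar\psi$.

If $\alpha$ now denotes the corrected evolution then $\omega_n(ab)=\mathbf 0(\alpha(a)\alpha(b))$. Approximate $\alpha(a)$ and $\alpha(b)$ by operators with disjoint supports, on which the vacuum factors. When $\rho$ exceeds a suitable power of $n$ use Lemma 4.1.1 for this, and otherwise use the range. This gives the correlation estimate. ∎

### 2.2 Estimates

We need systems in $\mathbf R^D$ for various fixed $D\ge d$, with $G$ acting on the first $d$ coordinates. The first two statements below are immediate from the propagation estimate 4.1.1.

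**(1)** A tame evolution takes tame families of operators to tame families. If $\alpha$ and $\beta$ have terms $h_j$ and $k_j$, then the path $\alpha_t\beta_t^{-1}$ has terms $h_j-\alpha_t\beta_t^{-1}(k_j)$. It is therefore tame when $\alpha$ and $\beta$ are. The same holds with "bounded" in place of "tame".

**(2)** Suppose $\alpha$ is bounded, $\|a\|\le1$, and $a$ is supported on a set $Z$ of polynomially many sites. Fix $c>0$. Up to a negligible error, $\alpha_t^{\pm1}(a)$ is supported within $cn$ of $Z$. It changes negligibly if we use another bounded generator whose terms located within $cn$ of $Z$ differ negligibly from those of $\alpha$. For tame evolutions this holds with $cn$ replaced by a suitable power of $n$.

**(3)** Write $\psi\approx\psi'$ if $\psi(a)-\psi'(a)$ is negligible for all $a$ as in (2). This relation is preserved by tame evolutions, and by tensor products with polynomially many factors.

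Call $\psi$ *empty* on $V$ if $\psi(q_x)$ is negligible for the sites $x$ in $V$. In that case let $\Pi$ be the projection to the vacuum on $Z\cap V$. Since $1-\Pi\le\sum_{x\in Z\cap V}q_x$, the difference $\psi(a)-\psi(\Pi a\Pi)$ is negligible. It follows that a state that is empty everywhere is $\approx\mathbf 0$. It also follows that if $s$ interchanges two isomorphic sets of sites, and $\psi$ is empty on both, then $s\psi\approx\psi$.

For $V\subset\mathbf R^D$ let $V^-$ be the set of points at distance greater than $n$ from the complement of $V$.

### 2.3 Expansive maps

The following is standard, see [Q, §4.3].

**2.3.1 Lemma.** *There is a choice of origin such that for every positive $m\equiv1$ mod $|P|$, conjugation by the dilation $y\mapsto my$ takes $\Gamma$ to a subgroup $\Gamma_m\subset\Gamma$ of index $m^d$.*

*Proof.* Choose coset representatives $\gamma_i$ for the translation lattice $T$ and any point $y$, and put the origin at the barycenter of the points $\gamma_iy$. An element of $\Gamma$ permutes these points modulo $T$, so its translation part $t_\gamma$ satisfies $|P|t_\gamma\in T$. The conjugate of $\gamma$ is $\gamma$ followed by translation by $(m-1)t_\gamma$, which lies in $T$. The index is the ratio of the volumes of fundamental domains. ∎

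**2.3.2 Corollary.** *Every invertible state is equivalent to an expanded stack.*

*Proof.* Let $b$, $b'$ be the $G$-sets $\Gamma/\Gamma_m$, $\Gamma/\Gamma_{m'}$. By 1.3.1, $(b-m^d)^{M+1}[\omega]=0$. Expanding gives
$$m^{d(M+1)}[\omega]=b\,u\,[\omega],$$
where $u$ is a difference of $G$-sets of polynomial cardinality. There is a similar formula with $m'$, $b'$ and $u'$.

Since $m$ and $m'$ are coprime there are integers $\lambda,\lambda'$ of polynomial size with $\lambda m^{d(M+1)}+\lambda'm'^{\,d(M+1)}=1$. Thus $[\omega]=(\lambda bu+\lambda'b'u')[\omega]$. Let $S$ be the union of the positive terms and $S'$ the union of the negative ones. ∎

### 2.4 Local inverses

A *triple* $(\psi,\bar\psi,\alpha)$ consists of two sequences of states and a bounded sequence of evolutions with $\alpha(\psi\otimes\bar\psi)\approx\mathbf 0$. We may add vacuum sites to $\psi$ and apply a bounded evolution $\beta$ to it. Replacing $\alpha$ by $\alpha\beta^{-1}$ then gives a triple again.

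The constructions in 2.4.1 and 2.5.1 involve no choices, so they commute with the action of $G$ on their input.

**2.4.1 Lemma.** *Suppose $(\psi,\bar\psi,\alpha)$ is a triple and $\psi$ is empty on $V$. Put $\bar\psi'=\alpha(\mathbf 0\otimes\bar\psi)$. Then there is a triple $(\psi,\bar\psi',\alpha')$ in which the terms of $\alpha'$ located in $V^-$ are negligible, and $\bar\psi'$ is empty on $V^-$.*

*Proof.* Number the system of $\psi$ as 1, a new copy of it as 2, and the system of $\bar\psi$ as 3. Then $\bar\psi'$ lives on 2 and 3. Let $s$ interchange the sites of 1 and 2 that lie in $V$, and put
$$\alpha'_t=s\,\alpha_t^{13}\,s\,(\alpha_t^{23})^{-1}.$$
This is a bounded evolution by 2.2(1).

At $t=1$ the rightmost factor takes $\psi\otimes\bar\psi'$ to $\psi\otimes\mathbf 0\otimes\bar\psi$. By 2.2(3), $s$ preserves this state up to $\approx$. The remaining factors take it to a state $\approx\mathbf 0$.

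The terms of $\alpha'$ are $s(h_j^{13})-\alpha'_t(h_j^{23})$. The difference $s(h_j^{13})-h_j^{23}$ is negligible when $j$ is farther than $n/2$ from the complement of $V$. So by 2.2(2), $\alpha'_t$ changes an operator supported within $n/10$ of a point of $V^-$ negligibly. For $j$ located in $V^-$ this applies to a cut-off of $h_j^{23}$, and shows the term is negligible. It also applies to $q_x$ for $x$ in $V^-$, and shows that $\psi\otimes\bar\psi'$ is empty there. ∎

### 2.5 Stability

The next lemma lifts part of a state to height $N$ with bounds independent of $N$. It is a truncated form of Kitaev's pump, see [Ku].

**2.5.1 Lemma.** *Suppose $(\psi,\bar\psi,\alpha)$ is a triple in $\mathbf R^D$, $\psi$ is empty on $V$, and the terms of $\alpha$ located in $V$ are negligible. Let $U\subset\mathbf R^D$ and let $N$ be a polynomial positive integer. Place $\psi$ at height $0$ in $\mathbf R^D\times[0,N]$. After vacuum sites are added, there is a bounded evolution whose result is empty at $(\xi,u)$ in each of the following cases:*

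1. *$\xi\in V^-$;*
2. *$\xi\in(\mathbf R^D-U)^-$ and $u\ne0$;*
3. *$\xi\in U^-$ and $u\ne N$.*

*Proof.* Let $A_0$ be the system of $\psi$. For $1\le i\le N$ put vacuum copies $A_i$, $\bar A_i$ of the systems of $\psi$, $\bar\psi$ at height $i$. Let $\alpha_U$ be generated by the terms of $\alpha$ located in $U$. First apply $\alpha_U^{-1}$ to all the pairs $(A_i,\bar A_i)$ simultaneously. Then apply $\alpha_U$ to all the pairs $(A_{i-1},\bar A_i)$. This is a bounded evolution in $\mathbf R^{D+1}$.

In cases (1) and (2) the state is empty at the site initially and the terms within distance $n$ are negligible. By 2.2(2) it stays empty there.

In case (3), 2.2(2) lets us replace $\alpha_U$ by $\alpha$. Up to $\approx$, the first stage then produces $\psi$ on every $A_i$ and $\bar\psi$ on every $\bar A_i$. The second stage returns everything except $A_N$ to the vacuum. ∎

*Proof of 2.1.1.* Every point $y$ has a radius $r$ such that the balls of radius $3r$ about the distinct points of $\Gamma y$ are disjoint. By cocompactness there are finitely many such pairs $(y_k,r_k)$, $1\le k\le\nu$, for which the balls $B(z,r_k)$, $z\in\Gamma y_k$, cover $\mathbf R^d$.

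Consider a copy of $\omega$ or $\bar\omega$ in the stack whose index maps to the coset $\gamma\Gamma_m$. The case of $m'$ is the same. Call the points of $\gamma(m\Gamma y_k)$ the *$k$-centers* of this copy, and let $U_k$ be the union of the balls of radius $2mr_k$ about them. These depend only on the coset, and an element of $G$ takes the centers of a copy to the centers of its image. So the construction below, done on all copies at once, is equivariant.

**Stretching.** Put $N=n^{2d+5}$. Let $W_k(\ell)\subset\mathbf R^d\times\mathbf R^k$ be the set of $(y,u)$ such that for every $i\le k$ both of the following hold:
$$u_i\le\ell\ \text{ or }\ \operatorname{dist}(y,U_i)\le\ell;\qquad u_i\ge N-\ell\ \text{ or }\ \operatorname{dist}(y,\mathbf R^d-U_i)\le\ell.$$
The closed $n$-neighborhood of $W_k(\ell)$ lies in $W_k(\ell+n)$.

Start with the triple formed by the copy and its inverse. Suppose inductively that we have a triple in $\mathbf R^{d+k-1}$ whose first state is empty outside $W_{k-1}(2(k-1)n)$. For $k=1$ this is no condition. Apply 2.4.1, and then 2.5.1 with $U$ the preimage of $U_k$. The result is a triple whose first state is empty outside $W_k(2kn)$.

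After $\nu$ steps apply 2.4.1 once more, and put $\ell=(2\nu+1)n$. We get a triple $(\psi,\bar\psi,\alpha)$ in $\mathbf R^d\times[0,N]^\nu$ in which the terms of $\alpha$ located outside $W_\nu(\ell)$ are negligible. The number of steps does not depend on $n$, so all evolutions used are bounded.

**Mapping back.** Let $W=W_\nu(\ell+2n)$, and take $n$ so large that $\ell+3n$ is less than $N/4$ and every $mr_k$. For $(y,u)\in W$ put $\lambda_k=\max(0,u_k-N/2)$.

If $\lambda_k>0$ then $y$ is within $\ell+2n$ of $U_k$. So there is a unique $k$-center $z_k$ within $3mr_k$ of $y$, and the same center serves for all points within $n$ of $y$.

For some $k$ the point $y$ is within $mr_k$ of a $k$-center. Its distance from the complement of $U_k$ is then at least $mr_k$, which forces $\lambda_k\ge N/4$. We can therefore define
$$F(y,u)=\frac{\sum_k\lambda_kz_k}{\sum_k\lambda_k}\ \text{ on }W,\qquad F(y,u)=y\ \text{ off }W.$$
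Then $|F(y,u)-y|\le3m\max r_k$. Between points of $W$ at distance at most $n$ the normalized weights change by $O(n/N)$, and the centers involved are within $O(m)$ of each other. Hence
$$|F(\xi)-F(\xi')|=O(mn/N)\qquad\text{for }\xi,\xi'\in W,\ |\xi-\xi'|\le n.\tag{2.5.2}$$
For large $n$ this is less than $1/n$.

Use $F$ to place the sites and terms of every copy in $\mathbf R^d$, and let $(\psi,\bar\psi,\alpha)$ now denote the product over all copies. The state $\psi$ came from the stack by adding vacuum sites, applying equivariant evolutions and moving sites, so it is equivalent to the stack. Since $m$, $N$ and the number of copies are polynomial, all the evolutions are tame in $\mathbf R^d$.

Condition 2.1.1(1) holds because each copy gave a triple. Condition (2) holds because $\psi\otimes\bar\psi$ was obtained by these evolutions from copies of $\omega\otimes\bar\omega$ and the vacuum.

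**The range.** Terms located outside $W_\nu(\ell)$ are negligible. The others differ negligibly from their cut-offs at distance $n$ in $\mathbf R^{d+\nu}$. With (2.5.2) this gives 1.2.1(1).

For 1.2.1(2), regard the copies as a single bounded system by spacing them $10n$ apart in one more coordinate. Discard the terms located outside $W_\nu(\ell)$ and cut off the others at distance $n$. By 2.2(2) this changes $\alpha_t^{\pm1}(a)$ negligibly, and the new evolution acts only on sites in $W_\nu(\ell+n)$.

Applying 2.2(2) again, $\alpha_t^{\pm1}(a)$ is, up to a negligible error, supported on $Z$ together with those sites $x$ of $W_\nu(\ell+n)$ that are within $n$ of some $z\in Z$. Such $x$ and $z$ belong to the same copy and both lie in $W$. By (2.5.2) their images are less than $1/n$ apart. ∎

### 2.6 Topological crystals

*Proof of 1.2.3.* Choose a ball $B$, of radius $r_0$, with closure in $O$. In §2.5 take all $r_k<r_0/10$.

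Since $\omega$ is trivial as a $K$-invariant state, so is $\bar\omega$. For each of them choose vacuum sites to add and a $K$-equivariant evolution to the vacuum. Keep only the added sites in $mO$ and the terms located in $mB$, and cut these terms off to $mO$. For each coset $gK$, transport these sites and terms by $g$ and apply them to the copies whose index maps to $g\Gamma_m$. Do the same for $m'$.

This operation is equivariant, and bounded on each copy. The cells $g(mO)$ used for a given copy tile $\mathbf R^d$, and by 2.2(2) the copy is now empty on the balls $g(mB)^-$.

Start the induction of §2.5 from this state. We can then add to the definition of $W_k(\ell)$ the condition that $y$ be within $\ell+n$ of the complement of the balls $g(mB)$. With this change $F(W)$ misses the concentric balls of radius $mr_0/2$. Compose $F$ with radial projection of each cell $g(mO)$ to its boundary from the center of the ball. The centers form a free orbit, so they too can be sent equivariantly to boundary points. This changes (2.5.2) only by a constant factor.

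All sites now lie in $\Gamma(m\Sigma)\cup\Gamma(m'\Sigma)$. The intersection of this set with the closure of $O$ is contained in $O(m^d)$ hyperplanes. A volume estimate gives a point $y_0\in B$ at distance at least $cm^{-d}$ from it, with $c>0$ fixed.

Compose further with radial projection of each cell $\gamma O$ from $\gamma y_0$. This puts all sites on $\Sigma$ and replaces the bound in (2.5.2) by $O(m^{d+1}n/N)=O(n^{-2})$. The rest of the proof of 1.2.2 applies without change. ∎

## 3. The induction theorem

Here we prove 1.3.1, using §2.2, §2.4 and §4. Fix an invertible state $\omega$ and elements $e_i=S_i-S_i'$ of $I$, for $1\le i\le M+1$. In this section $n$ is an auxiliary parameter, and the $e_i$ do not depend on it. Put $L=3Mn$.

Conditioning a construction on a symmetric superposition of symmetry-breaking configurations is familiar from decorated domain walls [CLV]. The selection rule in §3.1 is a variant of Luby's algorithm [L]. The argument of §3.2 is modeled on the usual proof that a product of cohomology classes vanishes if each factor vanishes on one set of an open cover.

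### 3.1 Markers

A *marker* is a point of the orbit $\Gamma\cdot0$ together with bijections $S_i\to S_i'$ for $1\le i\le M$. The group $G$ acts on markers, by conjugation on the bijections. Let $\Delta\ge2$ be a polynomial integer bound for the number of markers within $7L$ of any point.

Give each marker $4n\Delta$ bosonic qubits, each with vacuum vector
$$\sqrt{1-1/\Delta}\,|0\rangle+\sqrt{1/\Delta}\,|1\rangle.$$
Let $G$ act by permuting the qubits, combined with complex conjugation for antiunitary elements. On diagonal operators the vacuum is a probability measure on bit configurations $p$. The bits are independent, and each equals $1$ with probability $1/\Delta$.

A configuration selects *centers* in $4n\Delta$ rounds. A marker *acts* in round $t$ if its $t$-th bit is $1$ and the $t$-th bit of every other marker within $7L$ is $0$. If it acts and there is not yet a center within $L$ of it, it becomes a center. It then takes as its *color* the least positive integer not already used by a center within $7L$.

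**3.1.1 Lemma.** *This rule is equivariant, and its outcome at a marker depends only on bits within a polynomial distance. The colors are at most $M$, and distinct centers of the same color are more than $7L$ apart. For large $n$, a given point is within $2L$ of a center with probability at least $1-e^{-n}$.*

*Proof.* Each round uses information within distance $7L$, and there are polynomially many rounds. Markers acting in the same round are more than $7L$ apart. So centers are more than $L$ apart, and centers within $7L$ of each other have different colors. Comparing volumes of balls shows there are at most $15^d$ centers within $7L$ of a point, and this bounds the colors.

A marker acts in a given round with probability at least $\Delta^{-1}(1-1/\Delta)^\Delta\ge1/(4\Delta)$. It therefore acts at some time with probability at least $1-e^{-n}$, and then there is a center within $L$ of it. Finally, for large $n$ every point is within $L$ of a marker. ∎

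Let $V_i(p)$ be the union of the balls of radius $3L-2in$ about the centers of color at most $i$. By the lemma, a given point lies outside $V_M(p)$ with negligible probability.

### 3.2 Cancellation

A *conditional evolution* of a system $A$ is a tame equivariant evolution of the markers and $A$ together, with two further properties. First, its terms are diagonal in the marker qubits, so they are functions of $p$ with values in the operators on $A$. Second, the resulting evolutions $\beta(p)$ of $A$ are bounded uniformly in $p$.

**3.2.1 Proposition.** *For $0\le i\le M$ there are mutually inverse invariant states $X_i$, $\bar X_i$, independent of $n$, with $[X_i]=e_i\cdots e_1[\omega]$. There are also conditional evolutions $\beta_i,\bar\beta_i,\alpha_i$ such that, uniformly in $p$,*
$$\bigl(\beta_i(p)X_i,\ \bar\beta_i(p)\bar X_i,\ \alpha_i(p)\bigr)$$
*is a triple whose first state is empty on $V_i(p)$.*

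*Proof.* For $i=0$ use $\omega$ and its inverse. Suppose the data for $i-1$ are given, and apply Lemma 2.4.1 for each $p$, with $V=V_{i-1}(p)$. This adds vacuum sites to $\bar X_{i-1}$ and changes $\bar\beta_{i-1}$ and $\alpha_{i-1}$.

The new evolutions are again conditional. They are diagonal in the markers, equivariant, and bounded uniformly in $p$. To see that they are tame, note that whether a site lies in $V(p)$ depends only on bits within a polynomial distance. So the interchange $s$ enlarges supports by at most that distance, and takes tame families to tame families. Now use 2.2(1).

Denote the new triple by $(\psi(p),\bar\psi(p),\alpha(p))$, and the underlying states by $X$, $\bar X$. Put
$$X_i=S_i\cdot X\otimes S_i'\cdot\bar X,\qquad\bar X_i=S_i\cdot\bar X\otimes S_i'\cdot X.$$
Apply the conditional evolutions already constructed to all these copies, using the same markers for all. For each $p$ this gives a triple. Its first state consists of copies of $\psi(p)$ indexed by $S_i$ and copies of $\bar\psi(p)$ indexed by $S_i'$.

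Apply one more evolution $\kappa(p)$ to the first state. Each center $z$ of color $i$ comes with a bijection $b\colon S_i\to S_i'$. The generator of $\kappa(p)$ consists, for every such $z$ and every $\sigma\in S_i$, of the terms of $\alpha(p)$ located in $B(z,3L)$, acting on the copies $\sigma$ and $b(\sigma)$.

These balls are disjoint, so $\kappa(p)$ is bounded. Its terms are terms of $\alpha$ multiplied by indicator functions of bits within a polynomial distance, so $\kappa$ is tame. It is equivariant because the selection rule is. Thus $\kappa$ is conditional, and we obtain a new triple as in §2.4.

Within $n$ of a site in $B(z,3L-n)$, the generator of $\kappa(p)$ agrees with the one that applies all of $\alpha(p)$ to each pair $(\sigma,b(\sigma))$. By 2.2(2) the new state is empty at that site.

Within $n$ of a site in $(V^-)^-$ the terms are negligible, and both $\psi(p)$ and $\bar\psi(p)$ are empty there. So the new state is empty at that site too. These two sets contain $V_i(p)$. ∎

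### 3.3 Removing the markers

Write $X=X_M$ and $\beta=\beta_M$, and let $A$ be the system of $X$. List the markers as the first tensor factor. For a site $x$ of $A$, the expectation of $q_x$ in $\beta(\mathbf 0\otimes X)$ is the average over $p$ of its expectation in $\beta(p)X$. By 3.1.1 and 3.2.1 this is negligible, so $\beta(\mathbf 0\otimes X)$ is empty on all of $A$.

The markers need not be back in their vacuum, since they may have acquired phases depending on $p$. We cancel these by running $\beta$ backwards on another copy of $A$.

Take two copies of $A$ sharing the markers, and let $\beta^1$, $\beta^2$ denote $\beta$ acting on the respective copies. The state $\beta^1(\mathbf 0\otimes X\otimes\mathbf 0)$ is empty on both copies. By 2.2(3) it is $\approx$ its image under their interchange, and that image is $\beta^2(\mathbf 0\otimes\mathbf 0\otimes X)$. Therefore
$$(\beta^2)^{-1}\beta^1(\mathbf 0\otimes X\otimes\mathbf 0)\approx\mathbf 0\otimes\mathbf 0\otimes X.\tag{3.3.1}$$

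Now let $S=S_{M+1}$ and $S'=S'_{M+1}$. Take the markers together with copies of $A$ indexed by $S$ and $S'$, in the state $\mathbf 0\otimes(S\cdot X)\otimes\mathbf 0$. Apply $\beta$ to all the $S$ copies, and then $\beta^{-1}$ to all the $S'$ copies. This is a tame equivariant evolution.

Terms belonging to different copies commute, because they are diagonal in the markers. So to compute the result we may choose any bijection $S\to S'$ and apply (3.3.1) to one pair at a time. The result is $\approx\mathbf 0\otimes\mathbf 0\otimes(S'\cdot X)$.

Tensor with $S'\cdot\bar X_M$ and apply the evolution that takes $S'\cdot X\otimes S'\cdot\bar X_M$ to the vacuum. We get an invariant state that is empty everywhere and represents $(S-S')[X]$. It is a tame equivariant evolution of a fixed invertible state with vacuum sites added, so Lemma 4.2.1 applies. For large $n$ it is equivalent to the vacuum.

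Thus $e_{M+1}\cdots e_1[\omega]=0$, and Theorem 1.3.1 is proved. ∎

## 4. Analysis

The two lemmas here are versions of known results. We include proofs because we need polynomial dependence on the size $R$.

### 4.1 Propagation

The input is the Lieb–Robinson bound for finite-range generators, see [NSY1], and [NSY2] for fermions. Suppose the terms have norm at most $R$ and supports of diameter at most $2\sigma$, and each support meets at most $Q$ of the supports. Let $a$ be supported on $Z$, and let $b$ be even and supported at distance $\ell>0$ from $Z$. Then, with $C$ an absolute constant,
$$\|[b,\alpha_t(a)]\|\le C|Z|\,\|a\|\,\|b\|\exp(CRQ-\ell/2\sigma).$$

**4.1.1 Lemma.** *Let $c=4D+4$. For each rapidly decreasing $f$ there is a rapidly decreasing $f'$ with the following property. Suppose a generator in $\mathbf R^D$ has size $(R,f)$ with $R\ge2$, $a$ is supported on a finite set $Z$, and $\rho\ge R^c$. Let $\alpha'$ be generated by the terms located within $\rho/2$ of $Z$, each cut off at distance $\rho/2$. Then*
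$$\|\alpha_t^{\pm1}(a)-\alpha_t'^{\pm1}(a)\|\le|Z|^2f'(\rho)\|a\|.$$

*Proof.* Inverses are evolutions with time reversed, so it suffices to treat $\alpha_t$. Let $\|a\|=1$ and $\sigma=\rho^{1/c}$, so that $\sigma\ge R$. Let $\alpha^\sigma$ be generated by all the terms cut off at distance $\sigma$, denoted $h_j^\sigma$.

For this generator $RQ=O(\sigma^{D+2})$. So when $\ell\ge\rho/4$ the Lieb–Robinson bound is $O(|Z|\,\|b\|e^{-\sqrt\ell})$. Duhamel's formula gives
$$\|\alpha_t(a)-\alpha^\sigma_t(a)\|\le\int_0^t\sum_j\bigl\|[h_j-h_j^\sigma,\alpha_u^\sigma(a)]\bigr\|\,du.$$

A term located within $\rho$ of $Z$ contributes at most $2f(\sigma)$. A term at distance $\ell\ge\rho$ can be cut off at distance $\ell/2$, and contributes $O(f(\ell/2)+R|Z|e^{-\sqrt{\ell/2}})$. There are $O(|Z|R\ell^D)$ terms within $\ell$ of $Z$, and $R\le\rho$. So the sum is at most $|Z|^2$ times a rapidly decreasing function of $\rho$.

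Compare $\alpha'$ with $\alpha^\sigma$ in the same way. Terms located within $\rho/2$ of $Z$ differ by at most $2f(\sigma)$. At distance $\ell\ge\rho/2$ the difference is $h_j^\sigma$, which is supported at least $\ell/2$ from $Z$. ∎

### 4.2 Rigidity of the vacuum

The proof of the next lemma uses the quasi-adiabatic evolution of Hastings and Wen [HW] and the continuity argument of Bravyi and Hastings [BH].

**4.2.1 Lemma.** *Suppose $\psi$ is a sequence of invariant states that is empty everywhere. Suppose $\gamma(\psi\otimes\bar\psi)=\mathbf 0$ for invariant states $\bar\psi$ and a tame equivariant evolution $\gamma$. Then for large $n$, $\psi$ is obtained from the vacuum by a tame equivariant evolution with negligible terms.*

*Proof.* Call a tame family *small* if its norms are negligible. A member of a small family differs from its cut-off at distance $\rho$ by at most $C_k(n+\rho)^{-k}$, for all $k$ and all $\rho\ge0$. In particular, if $(v_y)$ is small then $\sum_y\|[v_y,q_x]\|$ is negligible.

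**A Hamiltonian for $\psi$.** Let $x$ be a site of $\psi$. Cut off $\gamma(q_x)$ to a ball of polynomial radius, large enough that the error is negligible. Call the result $Q$, and let $\Pi$ be the vacuum projection of the ball. Then $0\le Q\le1$, and $\|Q\Pi\|^2\le\mathbf 0(Q)=\psi(q_x)$.

So $Q'=(1-\Pi)Q(1-\Pi)$ is positive, has vacuum expectation $0$, and differs negligibly from $\gamma(q_x)$. Put $h_x=(\mathrm{id}\otimes\bar\psi)\gamma^{-1}(Q')$. This family is equivariant, and
$$h_x\ge0,\qquad\psi(h_x)=0,\qquad h_x=q_x+v_x\ \text{ with }(v_x)\text{ small}.$$

**The evolution.** For $0\le s\le1$ let $\tau_t$ be the dynamics $a\mapsto e^{itH_s}ae^{-itH_s}$ of $H_s=\sum_x(q_x+sv_x)$. Choose bounded real functions $w_0,w_1$, decaying faster than any power, as follows. The transform $\int w_0(t)e^{it\epsilon}dt$ is $1$ at $\epsilon=0$ and vanishes for $|\epsilon|\ge\frac12$. The function $w_1$ is odd, and its transform is $i/\epsilon$ for $|\epsilon|\ge\frac12$. Define
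$$\tilde h_x(s)=\int w_0(t)\,\tau_t(q_x+sv_x)\,dt,\qquad k_x(s)=i\int w_1(t)\,\tau_t(v_x)\,dt.$$

These families are tame. If the terms of $H_s$ have size $(R,f)$, then $\tau_t$ has a generator of size $(R(1+|t|),f_1)$, where $f_1$ is rapidly decreasing and $f_1(\rho)\ge\rho f(\rho)$. So 4.1.1 applies when $\rho\ge(2R)^{2c}$ and $|t|\le\rho^{1/2c}$. The rest of each integral decreases rapidly in $\rho$.

The family $k_x$ is therefore small. It is equivariant: an antiunitary symmetry changes the signs of both $i$ and $t$, and $w_1$ is odd. Let $\alpha_s$ be the evolution it generates. We will show that $\psi=\alpha_1\mathbf 0$.

The family $\tilde h_x-q_x$ is also small, because $\|\tau_t(q_x)-q_x\|\le|t|\sum_y\|[v_y,q_x]\|$. Consequently $\alpha_s^{-1}(\tilde h_x)-q_x$ is small.

**The gap.** Restrict to a finite set $Y$ of sites, replacing $v_x$ by $E_Yv_x$ and defining $H_s$, $\tilde h_x$ and $\alpha_s$ accordingly. The estimates above hold uniformly in $Y$.

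Suppose the lowest eigenvalue of $H_s$ is simple, with gap at least $\frac12$, for $s\le s_0$. First-order perturbation theory and the choice of $w_1$ show that $\alpha_s\mathbf 0$ is the ground state for these $s$. By the choice of $w_0$, the ground vector is an eigenvector of each $\tilde h_x$. The eigenvalue $c_x$ is the ground state expectation of $q_x+sE_Yv_x$. Thus
$$b_x=\alpha_s^{-1}(\tilde h_x)-q_x-c_x$$
is a small self-adjoint family annihilating the vacuum vector.

Write $b_x$ as the sum of the differences of its cut-offs at successive integer radii $\rho$. Each difference is supported in $B(x,\rho)$, annihilates the vacuum vector, and has norm $O((n+\rho)^{-k})$. It therefore lies between plus and minus its norm times $\sum_{y\in B(x,\rho)}q_y$. Summing, for large $n$ we get
$$\pm b_x\le\sum_y\mu(x,y)\,q_y,\qquad\mu(x,y)=\mu(y,x)\ge0,\qquad\sum_y\mu(x,y)\le\tfrac14,\tag{4.2.2}$$
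with $\mu$ independent of $Y$ and $s$.

Since $\sum_x\tilde h_x=H_s$, this gives $\alpha_s^{-1}(H_s)-\sum_xc_x\ge\frac34\sum_xq_x$, and the left side annihilates the vacuum vector. So the gap is in fact at least $\frac34$ for $s\le s_0$. The gap is continuous in $s$ and equals $1$ at $s=0$. It follows that we can take $s_0=1$.

**Identifying $\psi$.** At $s=1$ we have $c_x\ge0$, since $E_Yh_x\ge0$. Let $Y$ increase to all the sites, with $n$ fixed. By 4.1.1 the finite-volume operators $\alpha_1^{-1}(\tilde h_x)$ converge in norm to the infinite-volume ones. So (4.2.2) gives
$$\alpha_1^{-1}(\tilde h_x)\ge q_x-\sum_y\mu(x,y)\,q_y.$$

Each $h_x$ annihilates the GNS vector of $\psi$. Hence $\psi$ is invariant under the dynamics of $H_1$, and $\psi(\tilde h_x)=\psi(h_x)=0$. Applying the state $\phi=\psi\circ\alpha_1$ to the last inequality gives $\phi(q_x)\le\frac14\sup_y\phi(q_y)$ for every $x$. So $\phi(q_x)=0$ for all $x$, and $\phi$ is the vacuum. ∎
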